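\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry,tikz,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\br}[1]{\left\langle#1\right\rangle}
\newcommand{\M}{\operatorname{M}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{A Short Proof of Snowflake $q$-Flipping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lai's snowflake $q$-flipping theorem, which compares the weighted lozenge tilings of two cored hexagons with holes and barriers along their diagonals. Cutting along the diagonals leaves six dented trapezoids, and in each of them the flip only rescales the rows and columns of a lattice path matrix. The proof needs no graphical condensation and no criterion for tileability. The only result it quotes is the Lindstr\"om--Gessel--Viennot lemma.
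\end{abstract}

\maketitle

\section{Introduction}

Byun \cite{Byun} considered hexagons with a central triangular hole and with unit triangular holes along the three long diagonals. He proved that reversing the central hole, while keeping each unit hole at its place on its diagonal, multiplies the number of lozenge tilings by an explicit product. This \emph{snowflake flipping} theorem unifies the bowtie squeezing theorem of Ciucu, Lai, and Rohatgi \cite{CLR} and the unweighted shuffling theorem of Lai and Rohatgi \cite{LR}. Recently Lai \cite[Theorem 2.1]{Lai} extended it to regions with barriers in which the vertical lozenges have weights $(Xq^m+Yq^{-m})/2$.

Lai's proof is the only proof of the weighted theorem that we know. It divides each region into three parallelograms, proves a flipping lemma for each of them by a second division, and controls both divisions with a tileability criterion. It rests on two shuffling identities for semihexagons with dents on two sides \cite[Lemmas 4.2 and 4.3]{Lai}, which go back to \cite{LaiSemi}. Two identities are needed because the weights are not invariant under rotation. The first, in which the parallel sides are horizontal, has a short lattice path proof by Fulmek \cite{Ful1,Ful2}. The second, in which a dented side is horizontal, takes up Section 5 of \cite{Lai}. It is proved there by an induction using Kuo condensation \cite{Kuo}, with a product formula for another family of regions as one of the base cases.

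In this paper we shorten the proof by means of two observations. First, if the paths in the second semihexagon are started from its oblique dented side, they are Fulmek's paths again, with the two kinds of steps exchanging roles. The extra lozenge weights that appear when the semihexagon is widened depend only on where a path ends. One computation therefore gives both identities, and the condensation argument is not needed. Second, when the identities are written as products rather than ratios of generating functions, they hold for all sets of dents. We can then cut along all the diagonals at once, and the parallelograms and the tileability criterion drop out as well.

The tools themselves are known. Fixing the lozenges that cross the diagonals and taking factors out of a determinant is Byun's method in the unweighted case; see also Condon \cite{Con}. The path formula in Lemma \ref{pathlem}, and its use for the first identity, are due to Fulmek. We include their proofs.

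Section \ref{statement} states the theorem. Section \ref{mainproof} deduces it from a single shuffling lemma, which is proved in Section \ref{lemmaproof}.

\section{Statement of the main theorem}\label{statement}

Fix nonnegative integers $n$ and $x$, and draw the triangular lattice with one family of lines horizontal. Take an up-pointing lattice triangle of side $x$, called the \emph{core}, and prolong each of its sides by $n$ units at both ends. The six added segments are the \emph{axes}. (If $x=0$, they leave one point in the six lattice directions.) Their outer ends are the vertices of a hexagon, and $H_{n,x}$ is this hexagon with the core removed. The same construction with a down-pointing core gives $\overline H_{n,x}$.

In both regions, axes $1,\dots,6$ point northwest, northeast, east, southeast, southwest, and west, respectively. Indices are read modulo $6$. The unit intervals of each axis are labelled by $[n]=\{1,\dots,n\}$, going outward. \emph{Sector} $i$ is the part of the region between axes $i$ and $i+1$; see Figure \ref{regions}.

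\begin{figure}[ht]\centering
\begin{tikzpicture}[x=0.28cm,y=0.485cm,font=\small]
\fill[gray!60] (0,2)--(2,0)--(-2,0)--cycle;
\draw (-3,5)--(3,5)--(8,0)--(5,-3)--(-5,-3)--(-8,0)--cycle;
\draw[very thick] (-3,5)--(5,-3) (3,5)--(-5,-3) (-8,0)--(8,0);
\foreach \px/\py/\lab in {-3.6/5.5/1,3.6/5.5/2,9/0/3,5.6/-3.5/4,-5.6/-3.5/5,-9/0/6}
  \node at (\px,\py) {$\lab$};
\foreach \px/\py/\lab in {0/4/1,3.4/1.8/2,5/-1/3,0/-1.6/4,-5/-1/5,-3.4/1.8/6}
  \node[circle,draw,inner sep=1pt] at (\px,\py) {$\lab$};
\begin{scope}[shift={(23,2)}]
\fill[gray!60] (0,-2)--(2,0)--(-2,0)--cycle;
\draw (-3,-5)--(3,-5)--(8,0)--(5,3)--(-5,3)--(-8,0)--cycle;
\draw[very thick] (-3,-5)--(5,3) (3,-5)--(-5,3) (-8,0)--(8,0);
\foreach \px/\py/\lab in {-5.6/3.5/1,5.6/3.5/2,9/0/3,3.6/-5.5/4,-3.6/-5.5/5,-9/0/6}
  \node at (\px,\py) {$\lab$};
\foreach \px/\py/\lab in {0/1.6/1,5/1/2,3.4/-1.8/3,0/-4/4,-3.4/-1.8/5,-5/1/6}
  \node[circle,draw,inner sep=1pt] at (\px,\py) {$\lab$};
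\end{scope}
\end{tikzpicture}
\caption{The axes (bold) and sectors (circled numbers) of $H_{n,x}$, on the left, and of $\overline H_{n,x}$, on the right.}\label{regions}
\end{figure}

Let $\mathbf A=(A_i)$, $\mathbf B=(B_i)$, and $\mathbf C=(C_i)$ be $6$-tuples of subsets of $[n]$ such that
\begin{equation}\label{hyp}
C_i\cap(A_i\cup B_{i-1})=\emptyset\quad\text{and}\quad 1\notin A_i\cap B_i\qquad(1\le i\le 6).
\end{equation}
From sector $i$ remove the unit triangles resting on the intervals $A_i$ of axis $i$ and on the intervals $B_i$ of axis $i+1$. Declare the intervals $C_i$ of axis $i$ to be \emph{barriers}, which lozenges may not cross. This gives the snowflake regions
\[
H=H_{n,x}(\mathbf A,\mathbf B,\mathbf C)\qquad\text{and}\qquad \overline H=\overline H_{n,x}(\mathbf A,\mathbf B,\mathbf C).
\]

Let $X,Y,q$ be indeterminates, let $z$ be an integer, and put
\[
f_{X,Y}(m)=\frac{Xq^m+Yq^{-m}}2 .
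\]
In each region we measure the abscissa from the vertical line of symmetry of the core, in units of half a lattice edge. A \emph{vertical} lozenge, that is, one whose short diagonal is horizontal, has weight $f_{X,Y}(z+k)$ if its center has abscissa $k$. The other lozenges have weight $1$. The generating function $\M(\cdot)=\M_{X,Y,z}(\cdot)$ of a region is the sum, over its tilings, of the product of the weights of the lozenges used.

Write
\[
\br m=\frac{q^m-q^{-m}}{q-q^{-1}},\qquad \br m_x=\prod_{j=0}^{x-1}\br{m+j},\qquad \br m!=\prod_{j=1}^m\br j .
\]
For a finite set $S$ of positive integers, let $S+x=\{s+x: s\in S\}$, $D_x(S)=\prod_{s\in S}\br s_x$, and
\[
E_{x,z}(S)=\prod_{s\in S}\prod_{j=1}^x f_{X,Y}(z+s-j),\qquad
E'_{x,z}(S)=\prod_{s\in S}\prod_{j=1}^x f_{Y,X}(-z+s-j).
\]

\begin{thm}[Lai \cite{Lai}]\label{main}
Assume \eqref{hyp}. Then $\overline H$ has a tiling if and only if $H$ has one, and in that case
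\begin{equation}\label{maineq}
\frac{\M(\overline H)}{\M(H)}
=\frac{E_{x,z}(A_3+x)\,E'_{x,z}(B_5+x)}{E_{x,z}(B_2+x)\,E'_{x,z}(A_6+x)}
\prod_{j=1}^3\frac{D_x(A_{2j-1})\,D_x(B_{2j-1})}{D_x(A_{2j})\,D_x(B_{2j})}.
\end{equation}
\end{thm}

\begin{rmk}
In \cite{Lai} it is also assumed that the odd sectors contain as many unit holes as the even sectors. This holds whenever there is a tiling, and we shall not use it.
\end{rmk}

\section{Proof of the main theorem}\label{mainproof}

A sector is a trapezoid whose legs are two axes. Its \emph{width} is the length of its short base, so a sector of width $0$ is a triangle. In $H_{n,x}$ the even sectors have width $x$ and the odd sectors have width $0$. In $\overline H_{n,x}$ it is the other way around.

For $w\in\{0,x\}$ and $P,Q\subseteq[n]$, take sector $i$, with its weights, from the one of these two regions in which it has width $w$. Remove from it the unit triangles (the \emph{dents}) resting on the intervals $P$ of axis $i$ and $Q$ of axis $i+1$. Let $M_i^w(P,Q)$ be the generating function of what remains. If a triangle would be removed twice, which happens exactly when $w=0$ and $1\in P\cap Q$, set $M_i^w(P,Q)=0$.

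To a set $S$ of intervals on axis $i$ we attach the factor
\[
G_i(S)=D_x(S)\cdot
\begin{cases}
E_{x,z}(S+x)&\text{if }i=3,\\
E'_{x,z}(S+x)&\text{if }i=6,\\
1&\text{otherwise.}
\end{cases}
\]
It is nonzero, and it is multiplicative over disjoint unions.

\begin{lem}[Shuffling lemma]\label{shuffle}
For every $i$ and all $P,Q\subseteq[n]$,
\[
M_i^x(P,Q)=\frac{G_i(P)\,G_{i+1}(Q)}{D_x([n])}\,M_i^0(P,Q).
\]
\end{lem}

This combines Lemmas 4.2 and 4.3 of \cite{Lai} in the form that we need. We prove it in the next section.

\begin{proof}[Proof of Theorem \ref{main}]
Sort the tilings of each region by $\mathbf U=(U_1,\dots,U_6)$, where
\[
U_i\subseteq[n]\setminus(A_i\cup B_{i-1}\cup C_i)
\]
is the set of intervals of axis $i$ that are crossed by a lozenge. A lozenge crossing interval $u$ is vertical only on axes $3$ and $6$, where its center has abscissa $x+2u-1$ and $-(x+2u-1)$, respectively, in both regions. So the product $\wt(\mathbf U)$ of the weights of the crossing lozenges is the same in $H$ and $\overline H$. Given $\mathbf U$, the six sectors are tiled independently. Hence the generating function of either region is
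\[
\sum_{\mathbf U}\wt(\mathbf U)\prod_{i=1}^6M_i^{w_i}(A_i\cup U_i,\,B_i\cup U_{i+1}),
\]
where $w_i$ is the width of its sector $i$. The sum may be taken over all $\mathbf U$ as above: if a crossing lozenge overlaps a hole or another crossing lozenge, the term is zero by our convention.

Apply Lemma \ref{shuffle} to the even sectors of $H$ and to the odd sectors of $\overline H$. Each axis borders exactly one even sector and one odd sector, so in both cases each factor $G_i(U_i)$ appears exactly once. Therefore
\[
\M(H)=Z\prod_{i\text{ even}}G_i(A_i)\,G_{i+1}(B_i),\qquad
\M(\overline H)=Z\prod_{i\text{ odd}}G_i(A_i)\,G_{i+1}(B_i),
\]
with the same factor
\[
Z=\frac1{D_x([n])^3}\sum_{\mathbf U}\wt(\mathbf U)\prod_{i=1}^6G_i(U_i)\,M_i^0(A_i\cup U_i,\,B_i\cup U_{i+1}).
\]
A region has a tiling exactly when its generating function is nonzero, as one sees by setting $X=Y=q=1$. Thus each of $H$ and $\overline H$ has a tiling exactly when $Z\ne0$, and then division gives \eqref{maineq}.
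\end{proof}

\section{Proof of the shuffling lemma}\label{lemmaproof}

Write $\varphi(k)=f_{X,Y}(z+k)$. Call a lattice segment \emph{rising} if it has positive slope. The \emph{position} of a rising unit edge is the abscissa of its upper end. We view a lozenge with two rising sides as a \emph{step} from the left one to the right one. There are two steps from an edge at position $k$:
\begin{itemize}
\item a \emph{flat} step, going east to position $k+2$, with weight $1$;
\item a \emph{vertical} step, going southeast to position $k+1$ through a vertical lozenge, with weight $\varphi(k)$.
\end{itemize}
A \emph{path} is a sequence of consecutive steps, and its weight is the product of their weights.

\begin{lem}[Fulmek {\cite[equation (1)]{Ful1}}]\label{pathlem}
The paths with $h$ flat and $v$ vertical steps that start from a given edge at position $k$ have total weight
\[
W(h,v)=\frac{\br{h+v}!}{\br h!\,\br v!}\prod_{j=k+h}^{k+h+v-1}\varphi(j).
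\]
\end{lem}

\begin{proof}
This is clear if $h=0$ or $v=0$. Otherwise put $m=k+h+v-1$. Removing the last step and using induction on $h+v$, we get
\begin{align*}
W(h,v)&=W(h-1,v)+\varphi(m+h)\,W(h,v-1)\\
&=\Bigl(\br h\varphi(m-v)+\br v\varphi(m+h)\Bigr)\frac{\br{h+v-1}!}{\br h!\,\br v!}\prod_{j=k+h}^{m-1}\varphi(j).
\end{align*}
The first factor equals $\br{h+v}\varphi(m)$, because $\varphi(j)$ is a linear combination of $q^j$ and $q^{-j}$, and $\br hq^{\mp v}+\br vq^{\pm h}=\br{h+v}$.
\end{proof}

We use the Lindstr\"om--Gessel--Viennot lemma \cite{Lind,GV} in the following form \cite[Theorem 1.2]{Stem}.

\begin{lem}\label{lgv}
Let $a_1,\dots,a_d$ and $b_1,\dots,b_d$ be vertices of a finite acyclic directed graph with weighted edges. Suppose that every path from $a_i$ to $b_{j'}$ meets every path from $a_{i'}$ to $b_j$ whenever $i<i'$ and $j<j'$. Then the families of $d$ vertex-disjoint paths from the $a$'s to the $b$'s have total weight $\det(m_{ij})$, where $m_{ij}$ is the total weight of the paths from $a_i$ to $b_j$.
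\end{lem}

\begin{figure}[ht]\centering
\begin{tikzpicture}[x=0.45cm,y=0.779cm,line join=round]
\foreach \px/\py in {-2/0,1/-1,-2/-2,0/-2,2/-2}
  \draw[fill=gray!15] (\px,\py)--++(2,0)--++(-1,-1)--++(-2,0)--cycle;
\foreach \px/\py in {0/0,-3/-1}
  \draw[fill=gray!50] (\px,\py)--++(1,-1)--++(-1,-1)--++(-1,1)--cycle;
\foreach \px/\py in {3/-1,4/-2,-4/-2}
  \fill (\px,\py)--++(1,-1)--++(-2,0)--cycle;
\draw[thick] (-2,0)--(2,0)--(5,-3)--(-5,-3)--cycle;
\draw[very thick,red,->] (-2.5,-0.5)--(-0.5,-0.5)--(0.5,-1.5)--(2.5,-1.5);
\draw[very thick,red,->] (-3.5,-1.5)--(-2.5,-2.5)--(3.5,-2.5);
\begin{scope}[shift={(10,-3)}]
\foreach \px/\py in {2/2,2/4}
  \draw[fill=gray!15] (\px,\py)--++(2,0)--++(-1,-1)--++(-2,0)--cycle;
\foreach \px/\py in {1/3,4/2,4/4,5/3,6/2}
  \draw[fill=gray!50] (\px,\py)--++(1,-1)--++(-1,-1)--++(-1,1)--cycle;
\foreach \px/\py in {5/1,7/1,3/5}
  \fill (\px,\py)--++(1,-1)--++(-2,0)--cycle;
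\draw[thick] (0,2)--(3,5)--(8,0)--(2,0)--cycle;
\draw[very thick,red,->] (0.5,2.5)--(1.5,1.5)--(3.5,1.5)--(4.5,0.5);
\draw[very thick,red,->] (1.5,3.5)--(3.5,3.5)--(6.5,0.5);
\end{scope}
\end{tikzpicture}
\caption{Tilings of sector $4$ (left) and sector $2$ (right) and their paths, for $n=3$, $w=2$, $R=\{3\}$, and $T=\{2,3\}$. Flat and vertical steps exchange roles.}\label{paths}
\end{figure}

\begin{proof}[Proof of Lemma \ref{shuffle}]
\emph{Reduction to sectors $2$ and $4$.} Reflection in the line through axes $3$ and $6$ exchanges $H_{n,x}$ and $\overline H_{n,x}$ and preserves weights. It takes sectors $1$ and $3$ to sectors $4$ and $2$ of the same width. Reflection in the vertical line of symmetry takes sectors $5$ and $6$ to sectors $3$ and $2$, and axis $6$ to axis $3$. Since $f_{X,Y}(z-k)=f_{Y,X}(-z+k)$, it acts on the weights by the substitution $(X,Y,z)\mapsto(Y,X,-z)$, which exchanges $G_3$ with $G_6$ and fixes $D_x$. So we may assume that $i=2$ or $i=4$.

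The sector then has one rising leg, which is axis $2$ or axis $5$. Let axis $\ell$ be the other leg, so that $\ell=3$ if $i=2$, and $\ell=4$ if $i=4$. Of the sets $P$ and $Q$, let $R$ be the one on the rising leg and $T$ the one on axis $\ell$. Since $G_2=G_5=D_x$, the claim is that
\begin{equation}\label{claim}
M_i^x(P,Q)=\frac{G_\ell(T)}{D_x([n]\setminus R)}\,M_i^0(P,Q).
\end{equation}

\emph{The determinant.} Divide the sector of width $w$ into rows $1,\dots,n$ parallel to its bases, going outward. Row $r$ has $w+r$ up-pointing and $w+r-1$ down-pointing triangles, and all dents point up. So both sides of \eqref{claim} vanish unless $|R|+|T|=n$, which we now assume.

Name the rising sides of the up-pointing triangles of row $r$ by $(r,p)$, where $0\le p\le w+r-1$ and $p=0$ on the rising leg. The steps in the sector are
\begin{equation}\label{steps}
(r,p)\to(r,p+1)\qquad\text{and}\qquad(r,p)\to(r+1,p+1).
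\end{equation}
If $i=4$, the first is flat and the second is vertical. If $i=2$, the first is vertical and the second is flat.

Keeping only the lozenges with rising sides gives the usual weight-preserving bijection between tilings and families of disjoint paths (Figure \ref{paths}). The paths start at the edges $(s,0)$ with $s\in[n]\setminus R$, and end at the edges $(t,w+t-1)$ with $t\in T$. Such a family avoids the dents automatically, since no step leads to an edge with $p=0$, and each dent in $T$ is the end of one of the paths. The bijection includes the case where $w=0$ and $1\in T$: if $1\notin R$, one path has no steps, and if $1\in R$, there is no family, in agreement with our convention. The starting and ending edges lie in order along the two legs, so the hypothesis of Lemma \ref{lgv} holds by planarity. Hence
\begin{equation}\label{det}
M_i^w(P,Q)=\det\bigl(m^w_{st}\bigr)_{s\in[n]\setminus R,\ t\in T},
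\end{equation}
where $m^w_{st}$ is the total weight of the paths from $(s,0)$ to $(t,w+t-1)$ in the undented sector. The empty determinant is $1$.

\emph{The entries.} If $s>t$, then $m^w_{st}=0$. If $s\le t$, a path has $w+s-1$ steps of the first kind in \eqref{steps} and $t-s$ of the second. Every order of these steps stays in the sector, because $r$ and $p-r$ never decrease. The inner end of the rising leg has abscissa $-w$ if $i=4$, and $x-w$ if $i=2$. Thus Lemma \ref{pathlem} applies with the following values.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc}
 & k & h & v\\ \hline
i=4\ &\ 1-w-s\ &\ w+s-1\ &\ t-s\\
i=2\ &\ x-w+s\ &\ t-s\ &\ w+s-1
\end{array}
\]
It gives
\[
m^w_{st}=\frac{\br{w+t-1}!}{\br{w+s-1}!\,\br{t-s}!}\cdot
\begin{cases}
\prod_{j=0}^{t-s-1}\varphi(j)&\text{if }i=4,\\[6pt]
\prod_{j=x-w+t}^{x+t+s-2}\varphi(j)&\text{if }i=2.
\end{cases}
\]
Now change $w$ from $0$ to $x$. The fraction is multiplied by $\br t_x/\br s_x$. The product is unchanged if $i=4$. If $i=2$, it gains the factor $\prod_{j=t}^{t+x-1}\varphi(j)=E_{x,z}(\{t+x\})$, which does not depend on $s$. In both cases, for all $s$ and $t$,
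\[
m^x_{st}=\frac{G_\ell(\{t\})}{\br s_x}\,m^0_{st}.
\]
Taking $1/\br s_x$ out of row $s$ and $G_\ell(\{t\})$ out of column $t$ in \eqref{det} gives \eqref{claim}.
\end{proof}

\end{document}
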